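# On Kink and Soliton Solutions of Arbitrary Genus for $N$-component Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soliton-type solutions of the $N$-component systems associated with energy dependent Schrödinger operators are classified for every $N$ and every genus, for potentials with or without poles. It is shown that the $\mu$ variables of a bounded finite-gap solution are real and occupy distinct gaps. When the real roots of the spectral polynomial are at most double, all asymptotically constant bounded finite-gap solutions are constructed. Each of them is resolved into kinks and solitons with explicit velocities and phases, up to an exponentially small error. This gives the general laws of fission, fusion and change of form, including those of the coupled Dym system.

## 1. Introduction

The algebraic geometric method replaces an integrable evolution equation by the motion of points $\mu_1,\dots,\mu_n$ on a hyperelliptic curve. When branch points merge in pairs, quasi-periodic waves turn into solitons and kinks. For the KdV and Kaup–Boussinesq equations the limiting problem of inversion is solved by determinants. For a general $N$-component system it is transcendental, and the equations of motion are singular where two $\mu$ variables meet. It is then not evident which initial points and sheets give global solutions, or how these solutions behave for large time.

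This paper answers both questions for the systems

$$\partial_t u_i=\tfrac14R_i\,\partial_x^3u_1+\partial_xu_{i+1}-u_i\,\partial_xu_1-\tfrac12u_1\,\partial_xu_i,\qquad i=1,\dots,N. \tag{1.1}$$

Here $u_{N+1}=0$, and $R(E)=\sum_{i=1}^N R_iE^{N-i}$ is any nonzero real polynomial. For $N=2$ the choice $R=1$ gives the coupled KdV (cKdV) system, which is equivalent to the Kaup–Boussinesq system. The choice $R=E$ gives the coupled Dym (cDym) system, a form of the equation of Ito (1982).

Theorem 1 locates the $\mu$ variables of every bounded finite-gap solution. Theorem 2 lists all solutions of soliton type. Theorem 3 gives their asymptotics as $t\to\pm\infty$, uniformly in $x$. In particular, in a group of $r$ adjacent gaps with double end points, in which $k$ of the $\mu$ variables move to the right and $0<k<r$, exactly $2(r-k)+1$ waves enter the interaction and $2k+1$ leave it. For $N\ge3$ a soliton also changes its velocity when it crosses a kink. Only smooth finite-gap solutions are considered. Cusps, peakons and limits with real roots of multiplicity three or more are not classified.

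The systems (1.1) come from the work of Antonowicz and Fordy (1987), and their $\mu$ representation is described in Alber, Luther and Marsden (1997). Alber, Luther and Miller (2000) analyzed fission and kink to anti-kink transitions for $N=2$ and genus two. For the cDym system they observed these effects numerically and postponed the analysis.

For the Kaup–Boussinesq system much is known. Solitons and regular finite-gap solutions were studied by Matveev and Yavor (1979) and Smirnov (1986). Change of form was found by Martínez Alonso and Medina Reus (1992), and determinant solutions with fusion and fission by Satsuma *et al.* (1992). The asymptotics of the corresponding Toda $\tau$-functions are in Biondini and Kodama (2003). The kink patterns below are therefore not claimed as new for $N=2$, $R=1$. Chen, Liu and Zhang (2006) obtained multi-kinks of the two-component Camassa–Holm equation by a reciprocal transformation.

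For general $N$, Alber and Fedorov (2000) gave parametric $\theta$-function formulas and their singular limits, and Błaszak and Marciniak (2008) obtained finite-gap and rational solutions from Stäckel systems. Bolsinov, Konyaev and Matveev (2025), in whose classification (1.1) has type IV, reduced these systems to quadratures, with numerical examples and a closed-form example of genus two. Their problem list (2026) asks for exact solutions and for a study of the singular leaves of the reduced systems. I know of no earlier classification or asymptotic theorem for general $N$ and $R$. The coordinates of Section 4 are the spectral variables of Moser (1975) for the Toda lattice, combined with the reconstruction of a Jacobi matrix from two complementary blocks (Gesztesy and Simon (1997)).

## 2. Generating Equations for $N$-component Systems

### 2.1 Dynamical Generating Equation

Put
$$\sigma=E^N+u_1E^{N-1}+\dots+u_N,\qquad A=E-\tfrac12u_1 .$$
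The equations $\psi_{xx}=(\sigma/R)\psi$ and $\psi_t=A\psi_x-\frac12A_x\psi$ are compatible when

$$\sigma_t=-\tfrac12RA_{xxx}+2A_x\sigma+A\sigma_x , \tag{2.1}$$

which is (1.1). The parameter $K_1$ of Alber, Luther and Miller (2000) has been removed by a Galilean transformation.

### 2.2 Finite-Gap Solutions and the Trace Formula

A smooth real solution on $\mathbb R^2$ is *finite-gap of genus* $n\ge1$ if there is a real polynomial
$$B=E^n+b_1E^{n-1}+\dots+b_n=\prod_i\big(E-\mu_i(x,t)\big)$$
such that

$$\sigma B^2-R\left(\tfrac12BB_{xx}-\tfrac14B_x^2\right)=C(E),\qquad B_t=AB_x-A_xB. \tag{2.2}$$

The spectral polynomial $C=E^{2n+N}+c_1E^{2n+N-1}+\cdots$ has constant coefficients. We assume throughout that $C$ and $R$ are coprime. We also assume that $B$ has no root independent of $(x,t)$, since such roots can be divided out. A solution is *bounded* if the $u_i$ and each of their $x$-derivatives are bounded on $\mathbb R^2$.

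Comparing powers of $E$ in (2.2) gives the trace formula
$$u_1=c_1-2b_1=c_1+2\sum\mu_i .$$
It also expresses each $b_j$ recursively as a differential polynomial in the $u_i$. Thus $B$ has bounded coefficients when the solution is bounded. At a root $\mu$ of $B$,

$$R(\mu)B_x(\mu)^2=4C(\mu), \tag{2.3}$$

so $B$ and $R$ are coprime. At a simple root, $\mu_x=-B_x(\mu)/B_E(\mu)$ and $\mu_t=A(\mu)\mu_x$.

By (2.2),
$$\tfrac12RB_{xx}\equiv\big(\tfrac14RB_x^2-C\big)/B \pmod B .$$
Since $R$ is invertible modulo $B$ and $\deg B_{xx}<n$, this gives

$$B_{xx}=f(B,B_x), \tag{2.4}$$

where $f$ is smooth wherever $B$ is coprime to $R$. The pair $(B,B_x)$ therefore satisfies smooth ODEs in both $x$ and $t$. Its value at one point determines the solution.

## 3. Bounded Solutions and the Position of the $\mu$ Variables

A *gap* is a connected component of $\{E\in\mathbb R:\ C(E)R(E)>0\}$. It is *admissible* if it is bounded and both of its ends are roots of $C$.

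**Theorem 1.** *For every bounded finite-gap solution there are distinct admissible gaps $G_1,\dots,G_n$ such that, suitably numbered, $\mu_i(x,t)\in\overline{G_i}$ for all $(x,t)$.*

*Proof.* **The roots are real.** Suppose that $B(x_0,t_0,E_0)=0$ with $\operatorname{Im}E_0>0$ and $C(E_0)\neq0$. Join $E_0$ to infinity by a smooth path $E(\tau)$ in the upper half-plane that avoids the zeros of $CR$. Starting from $(x_0,t_0)$, solve
$$\dot x+A\,\dot t=-B_E\dot E/B_x$$
for real $x(\tau)$ and $t(\tau)$. This equation determines $\dot x$ and $\dot t$ because $\operatorname{Im}A=\operatorname{Im}E>0$.

Along the solution, (2.2) gives $dB/d\tau=-A_x\dot t\,B$, so $B$ stays zero. Then $|B_x|=2|C/R|^{1/2}$ by (2.3), and $\dot x,\dot t$ are bounded on bounded $\tau$-intervals. The solution exists for all $\tau\ge0$, so $B$ has arbitrarily large roots. This is impossible.

Every nonreal root of $B$ is thus one of the finitely many roots of $C$. By continuity it would be independent of $(x,t)$, which was excluded.

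**Roots inside gaps are simple.** A root $\mu$ with $C(\mu)\ne0$ lies in a gap and has $B_x(\mu)\neq0$, by (2.3). If its multiplicity were $l\ge2$, the nearby roots at $x+\epsilon$ would be $\mu+(\alpha\epsilon)^{1/l}(1+o(1))$ with $\alpha\neq0$. For one sign of $\epsilon$ some of them are not real.

**A gap contains at most one root.** Suppose that $\mu<\nu$ are roots in the same gap at some point. Follow the characteristic $dx/dt=-A(x,t,\mu)$ through this point, with the number $\mu$ fixed. It exists for all $t$. Along it $dB(\mu)/dt=-A_xB(\mu)$, so $\mu$ remains a root. The other root satisfies
$$\left|\frac{d\nu}{dt}\right|=|(\nu-\mu)\nu_x|=\frac{|\nu-\mu|\,|B_x(\nu)|}{|B_E(\nu)|}\ \ge\ c\,\big(C(\nu)/R(\nu)\big)^{1/2},$$
because the remaining roots are bounded. In one direction of time $\nu$ therefore reaches $\mu$ in finite time. This produces a double root inside the gap, a contradiction.

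**Occupied gaps are admissible.** Inside a gap $|\mu_x|\ge c\,(C/R)^{1/2}$. In an unbounded gap $\mu$ would be unbounded. If an end of the gap were a root of $R$, then $\mu$ would reach it at a finite $x$, contrary to (2.3).

**The occupied gaps do not change.** Let $a$ be a real root of $C$ and put $g=B(\cdot,\cdot,a)$. Differentiating (2.2) gives the linear equation
$$\tfrac12Rg_{xxx}=2\sigma g_x+\sigma_xg\qquad\text{at }E=a .$$
Where $g\ne0$, the function $\psi=|g|^{1/2}$ solves $\psi_{xx}=(\sigma/R)\psi$. Continue $\psi$ as a solution of this equation. By uniqueness for the third-order equation, $g=\pm\psi^2$ on the whole line $t=\text{const}$.

The sign of $g$ is carried along the characteristics. Since $g\not\equiv0$, it has one sign on $\mathbb R^2$ and isolated zeros on each line $t=\text{const}$. Hence $B$ is coprime to $C$ on a dense set. On that set the parity of the number of roots in each admissible gap is constant. The theorem follows by continuity. ∎

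## 4. Classification of Limits of Genus-$n$ Solutions

### 4.1 Kink Chains and Soliton Chains

From now on the real roots of $C$ are at most double. A bounded finite-gap solution is of *soliton type* if $\sigma(x,0,E)$ has a limit as $x\to+\infty$.

A *chain* is a connected component of $\bigcup\overline{G_i}$. Adjacent gaps in a chain meet at a double root of $C$. For a solution of soliton type the $x$-derivatives of $\sigma(x,0,E)$ tend to zero. So $B$ tends to a constant polynomial $B_\infty$, and $B_\infty^2$ divides $C$. A chain made of $r$ gaps therefore contains at least $r$ double roots. Two kinds of chain remain:

- A *kink chain* has two double ends and contains $r+1$ double roots $a_0<\dots<a_r$.
- A *soliton chain* has one simple end $E_*$ and contains $r$ double roots.

A *configuration* is a set of $n$ admissible gaps whose chains are of these two kinds, together with an integer $k\in\{0,\dots,r\}$ for each kink chain. This integer will be the number of $\mu$ variables in the chain that move to the right as $x$ increases.

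Fix a configuration with $m$ kink chains. The $n+m$ double roots in the chains are called *nodes*. Write

$$P=\prod_{\text{nodes}}(E-a),\qquad C=P^2Q,\qquad Q=E^{N-2m}+2\gamma E^{N-2m-1}+\cdots,\qquad h=(Q/R)^{1/2}, \tag{4.1}$$

with $\gamma=0$ if $Q=1$. On the chains $h>0$, except at simple ends. Let $\eta_I$ be $+1$ or $-1$ according as the number of kink chains to the right of the chain $I$ is even or odd. Put $\eta_a=\eta_I$ for $a\in I$.

### 4.2 Global Coordinates

The following lemma replaces the $\mu$ variables by coordinates that stay regular when two of them meet. It is proved in Appendix A.

**Lemma 1.** *Let $z_0<\dots<z_\ell$, $Z=\prod(z-z_j)$ and $0\le k\le\ell$. Let $M$ be the set of $\lambda\in\mathbb R^{\ell+1}$ for which there are real monic polynomials $p,\tilde p$ of degrees $k$ and $\ell-k$ with*

$$\tilde p(z_j)=(-1)^{\ell-j}e^{\lambda_j}p(z_j),\qquad j=0,\dots,\ell. \tag{4.2}$$

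*(a) $M$ is a closed analytic hypersurface diffeomorphic to $\mathbb R^\ell$. The polynomials $p,\tilde p$ are unique and analytic in $\lambda$.*

*(b) The $j$-th root of $p\tilde p$ lies in $[z_{j-1},z_j]$. Every pair $p,\tilde p$ with these roots in the open intervals comes from a unique $\lambda$. For such a pair, $-(z_\ell-z_0)^2\le Z/(p\tilde p)'<0$ at each root.*

*(c) The $(k+1)$-th largest of the $\lambda_j$ is bounded on $M$.*

*(d) Let $T$ be real analytic near $[z_0,z_\ell]$. Let $\hat T$ be its Hermite interpolant of degree less than $\ell$ at the roots of $p\tilde p$, and let $\varphi$ be the polynomial part of $\hat TZ/(p\tilde p)$. Then the vector field $\dot\lambda_j=\varphi(z_j)$ is tangent to $M$. It moves a simple root $\zeta$ of $p\tilde p$ by*
$$\dot\zeta=-\delta\,T(\zeta)Z(\zeta)/(p\tilde p)'(\zeta),$$
*where $\delta=1$ for roots of $p$ and $\delta=-1$ for roots of $\tilde p$. If $p(z_j)=0$ and $T(z_j)\ne0$, then $\dot p(z_j)\neq0$.*

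*(e) Suppose that $z_{\ell-j}=-z_j$ and $\ell=2k$. Then every $\lambda$ with $\lambda_{\ell-j}=-\lambda_j$ lies in $M$ and has $\tilde p(z)=(-1)^kp(-z)$. For even $T$ the field in (d) is tangent to this subspace.*

We apply the lemma to each chain $I$.

On a kink chain take $z=E$, $\ell=r$ and $z_j=a_j$. Put $M_I=M$, $B_I=p\tilde p$ and $W=\eta_IPh$.

On a soliton chain take $E=E_*+\varsigma z^2$, with the sign $\varsigma=\pm1$ that covers $I$. Let $\ell=2r$ and $k=r$, and let the $z_j$ be the preimages of $E_*$ and of the nodes. Let $M_I$ be the subspace in (e), and define $B_I(E)=\varsigma^rp\tilde p$. Let $W$ be the odd analytic function of $z$ that equals $\eta_IPh$ for $z>0$.

For a node $a$, let $z_a$ be its preimage, taken positive on a soliton chain. Let $\lambda_a$ be the corresponding coordinate. Put
$$\mathcal M=\prod_IM_I\cong\mathbb R^n,\qquad B=\prod_IB_I .$$

A point of $\mathcal M$ is *generic* if no root of any $p\tilde p$ is one of the $z_j$. At such a point $B$ has one root $\mu_i=E(\zeta_i)$ in each open gap, and this root carries a sign $\delta_i$ as in (d). On a soliton chain we take $\zeta_i$ to be the root of $p$. Generic points form a nonempty open set, so an analytic identity that holds there holds on all of $\mathcal M$.

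### 4.3 Finite-Dimensional Flows and the Problem of Inversion

On the chain $I$ put $T_I=2Wp\tilde p/(ZB)$. If $P_J$ is the factor of $P$ belonging to the chain $J$, then
$$T_I=2\eta_Ih\prod_{J\ne I}P_J/B_J$$
on a kink chain. On a soliton chain it is the same expression divided by $|z|$, and it is even. In both cases $T_I$ is positive. It is analytic and bounded in a complex neighborhood of the interval, uniformly on $\mathcal M$.

Let $U(E)$ be a real polynomial whose coefficients are polynomials in the $b_j$. Let $X_U$ be the field on $\mathcal M$ given by Lemma 1(d) with $T=T_IU$ on each chain. The contour integral formula for $\hat T$ shows that $X_U$ is analytic and bounded, hence complete. At generic points

$$X_U\mu_i=-2\delta_i\,W(\zeta_i)\,U(\mu_i)/B_E(\mu_i). \tag{4.3}$$

For a polynomial $q$ of degree less than $n$, let $F_q(z)$ be the real primitive of $q\,dE/(2W)$ on each chain. Its singularities are multiples of $\log|z-z_j|$. It is taken odd on a soliton chain, and zero at a fixed point other than a node on a kink chain. Define the Abel map by
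$$\Phi_q=\sum_i\delta_iF_q(\zeta_i).$$
By (4.2) the logarithms at a node $a$ add up to $\log|p(z_a)/\tilde p(z_a)|=-\lambda_a$. Hence

$$\Phi_q=-\sum_a\frac{q(a)}{P'(a)}\,\frac{\eta_a\lambda_a}{2h(a)}+\Psi_q. \tag{4.4}$$

Here $\Psi_q$ is a sum of analytic functions over the roots of the polynomials $p$ and $\tilde p$, so it is analytic and bounded on $\mathcal M$. Formula (4.4) extends $\Phi_q$ to all of $\mathcal M$.

Let $[\,\cdot\,]_{-1}$ denote the coefficient of $E^{-1}$ at infinity. By (4.3),

$$X_U\Phi_q=-[qU/B]_{-1}. \tag{4.5}$$

If $U_l$ is the polynomial part of $B/E^{l+1}$, the right side of (4.5) is minus the coefficient of $E^l$ in $q$. So $\Phi=(\Phi_1,\Phi_E,\dots,\Phi_{E^{n-1}})$ is a local diffeomorphism, and it carries the complete fields $X_{U_0},\dots,X_{U_{n-1}}$ to a constant basis. These fields generate an action of $\mathbb R^n$ with open orbits, which is transitive because $\mathcal M$ is connected. Since $\Phi$ turns this action into translations, $\Phi:\mathcal M\to\mathbb R^n$ is a diffeomorphism.

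The $x$-flow is $X_1$, and the $t$-flow is $X_A$ with $A=E+b_1-c_1/2$. Both are constant in the coordinates $\Phi$, so they commute. Using $c_1=2\gamma-2\sum a$ in (4.5), we find that their joint orbits are given by

$$\Phi_q(\lambda)=\theta(q)-[q\Theta/P]_{-1},\qquad \Theta(E)=E^m(x-\gamma t+tE). \tag{4.6}$$

Here $\theta$ is an arbitrary real linear functional on the polynomials of degree less than $n$.

**Theorem 2.** *For each configuration and each $\theta$, the problem of inversion (4.6) has a unique solution $\lambda(x,t)\in\mathcal M$, analytic on $\mathbb R^2$. The polynomial*
$$\sigma=B^{-2}\left[C+R\left(\tfrac12BB_{xx}-\tfrac14B_x^2\right)\right]$$
*is then a solution of soliton type. Every solution of soliton type with spectral polynomial $C$ arises from exactly one configuration and one $\theta$.*

*Proof.* The statement about (4.6) has just been proved. It is enough to verify the differential equations at generic points.

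Let $G$ be the polynomial in square brackets. By (4.3), $B_x(\mu_i)=2\delta_iW(\zeta_i)$, so $G(\mu_i)=0$. Also $G_x=\frac12RBB_{xxx}$ vanishes at $\mu_i$. Differentiating $G(\mu_i)=0$ in $x$ and using $\mu_{i,x}\ne0$ gives $G_E(\mu_i)=0$. So $\sigma$ is a monic polynomial of degree $N$, and $A=E-u_1/2$.

The polynomial $B_t-AB_x+A_xB$ has degree less than $n$ and vanishes at each $\mu_i$, so it is zero. Consequently the form $(dx+A\,dt)/B$ is closed. The function
$$\psi=B^{1/2}\exp\Big((C/R)^{1/2}\int(dx+A\,dt)/B\Big)$$
then solves both linear equations of Section 2.1, and (2.1) follows.

By the last statement of Lemma 1(d), generic points are dense on each line $t=\text{const}$. Hence no root of $B$ is constant. By Lemma 1(b) and (d) the $\mu_{i,x}$ are uniformly bounded, so $B_x$ is bounded. Thus $(B,B_x)$ stays in a compact set on which $B$ is coprime to $R$, and (2.4) bounds all $x$-derivatives. The limits as $x\to\pm\infty$ are obtained in Section 5.2.

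Conversely, take a solution of soliton type. By Theorem 1 and Section 4.1, its gaps form kink chains and soliton chains. Choose a point at which $B$ is coprime to $C$. On a kink chain let $p$ have as roots the $\mu_i$ with $\mu_{i,x}>0$, and let $\tilde p$ have the others. On a soliton chain let $p$ have as roots the preimages $\zeta_i$ with $\zeta_{i,x}>0$, and put $\tilde p(z)=(-1)^rp(-z)$.

By Lemma 1(b) this determines the integers $k$ and a point of $\mathcal M$. The solution (4.6) through that point has the same $B$ there. By (2.3) and $T_I>0$ it also has the same $B_x$. The two solutions coincide by Section 2.2. The data were read off from the solution, so they are unique. ∎

## 5. Asymptotics and Phase Formulas

### 5.1 Vacua and Elementary Waves

A *vacuum* $S$ is a choice of one node $s_I$ in each kink chain. It gives the constant solution
$$\sigma_S=Q\prod_I(E-s_I)^2,\qquad B_S=P\Big/\prod_I(E-s_I),\qquad u_1=2\gamma-2\sum_I s_I .$$

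Fix the sign of $t$. For each kink chain put $d=k$ if $t<0$ and $d=r-k$ if $t>0$, and form the list

$$a_d,\ a_0,\ a_{d+1},\ a_1,\ \dots,\ a_r,\ a_{r-d}. \tag{5.1}$$

If $d=0$, delete the repetitions. Let $S_0$ consist of the first entries of all the lists. Now go through the chains from left to right.

- In a kink chain $I$, let $s_I$ run through (5.1). Each step $s\to s'$ is a *kink wave*, with $\Pi_j=(E-s)(E-s')\prod_{J\ne I}(E-s_J)$.
- In a soliton chain, take the nodes $a$ in increasing order. Each is a *soliton wave*, with $\Pi_j=(E-a)\prod_J(E-s_J)$. The vacuum does not change.

The waves are numbered $j=1,2,\dots$ in this order, and $S_j$ is the vacuum after wave $j$. The velocity of wave $j$ is

$$v_j=\gamma-\sum_{\Pi_j(a)=0}a. \tag{5.2}$$

The $m+1$ roots of $\Pi_j$ are the *active* nodes of the wave. The $n-1$ roots of $q_j=P/\Pi_j$ are its *frozen* nodes.

Let $\mathcal J$ be the open $z$-interval between $s$ and $s'$, or between $-z_a$ and $z_a$ for a soliton wave. The form $dF_{q_j}$ has simple poles at the ends of $\mathcal J$ and no zeros or poles inside. So $F_{q_j}$ maps $\mathcal J$ monotonically onto $\mathbb R$. Define $\mu(\chi)=E(\zeta(\chi))$ by

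$$\delta\,F_{q_j}(\zeta(\chi))=-\chi,\qquad \zeta(\chi)\in\mathcal J. \tag{5.3}$$

Then $B=E-\mu(x-v_jt)$ is a genus-one solution with spectral polynomial $\Pi_j^2Q$. Call its profile $\sigma_j(\chi,E)$. It approaches its limits exponentially fast. For a soliton take $\delta=1$. For a kink choose $\delta=\pm1$ so that $\sigma_{S_{j-1}}$ lies on the side $x/t>v_j$.

**Theorem 3.** *For every solution of soliton type the velocities (5.2) are strictly decreasing in $j$. There is $c>0$ such that, as $t\to-\infty$ or $t\to+\infty$,*
$$\sigma(x,t,E)=\sigma_j(x-v_jt-x_j,E)+O(e^{-c|t|}).$$
*The estimate holds coefficientwise, uniformly over those $x$ for which $v_jt$ is the nearest of the points $v_1t,v_2t,\dots$. The phases are*

$$x_j=\theta(q_j)-\sum_{a\ \mathrm{frozen}}\delta_aF_{q_j}(z_a),\qquad \delta_a=\operatorname{sgn}\big(\eta_a\,t\,\Pi_j(a)\big). \tag{5.4}$$

The proof occupies the next two subsections.

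### 5.2 The Piecewise Linear Problem of Inversion

**Lemma 2.** *For $(x,t)\ne(0,0)$ there is exactly one polynomial $\Pi=\Theta+y$ with $\deg y<m$ such that, on each kink chain $I$, the $(k+1)$-th largest of the numbers $\eta_I\Pi(a)$, taken over the nodes of $I$, is zero.*

*If $x=v_jt$, then $\Pi=t\,\Pi_j$. If $x/t$ lies between $v_{j+1}$ and $v_j$, the nodes at which $\Pi$ vanishes are exactly those of $S_j$, and likewise in the two outer sectors. If $t=0$, they are the nodes $a_k$ for $x<0$ and $a_{r-k}$ for $x>0$.*

*Proof.* Such a polynomial vanishes at a node $s_I$ of each kink chain. Therefore
$$\Pi=(tE+x')\prod_I(E-s_I),\qquad x'=x-\gamma t+t\sum_I s_I .$$
On $I$ the product over $J\neq I$ has the sign $\eta_I$. The condition thus says that $(ta+x')(a-s_I)$ is positive at no more than $k$ nodes of $I$ and negative at no more than $r-k$. For $t=0$ this gives the stated $s_I$.

For $t\ne0$ write $tE+x'=t(E-\xi)$, so that $x/t=\gamma-\xi-\sum s_I$. The condition becomes the following: at most $d$ nodes of $I$ lie strictly between $\xi$ and $s_I$, and at most $r-d$ lie strictly outside the closed interval with these ends. The pairs $(s_I,\xi)$ with this property form the segments
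$$\{a_d\}\times(-\infty,a_0],\quad \{a_0\}\times[a_d,a_{d+1}],\quad \{a_{d+1}\}\times[a_0,a_1],\quad\dots,\quad\{a_{r-d}\}\times[a_r,\infty).$$
Their first entries follow (5.1). The end of each segment and the beginning of the next are the same unordered pair, and $\xi+s_I$ increases along the sequence. If $\xi$ lies to the left or to the right of $I$, then $s_I$ is the first or the last entry of (5.1), respectively.

The polynomials that satisfy the conditions of all the chains therefore form a single broken line, which passes through the chains from left to right. Along it $\xi+\sum s_I$ increases strictly from $-\infty$ to $+\infty$. This gives existence and uniqueness for each value of $x/t$. The polynomial has $m+1$ distinct roots among the nodes exactly at the waves of Section 5.1, and the $v_j$ decrease. ∎

Write $\Pi_{x,t}$ for this polynomial. It is homogeneous of degree one in $(x,t)$. It is also continuous, being locally bounded and characterized by closed conditions.

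Since $[q\Theta/P]_{-1}=\sum_aq(a)\Theta(a)/P'(a)$, equations (4.4) and (4.6) show that
$$\sum_a\frac{q(a)}{P'(a)}\left(\frac{\eta_a\lambda_a}{2h(a)}-\Theta(a)\right)$$
is bounded for each $q$ of degree less than $n$. The common kernel of these $n$ functionals consists of the values at the nodes of polynomials of degree less than $m$. Hence there is a polynomial $y$ of degree less than $m$, depending on $(x,t)$, with
$$\frac{\eta_a\lambda_a}{2h(a)}=\Theta(a)+y(a)+O(1).$$

By Lemma 1(c), each kink chain has a node at which $\lambda_a=O(1)$. Interpolation at these $m$ nodes gives $y=O(1+|x|+|t|)$. Now let $(x,t)\to\infty$ with converging direction. By Lemma 1(c) again, every limit of $(\Theta+y)/(|x|+|t|)$ satisfies the conditions of Lemma 2. By uniqueness,

$$\lambda_a(x,t)=2\eta_ah(a)\,\Pi_{x,t}(a)+o(|x|+|t|), \tag{5.5}$$

uniformly in the direction.

The polynomials $p,\tilde p$ have bounded coefficients, so (4.2) gives

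$$|p(z_a)|\le Ke^{-\lambda_a},\qquad|\tilde p(z_a)|\le Ke^{\lambda_a},\qquad |B(a)|\le Ke^{-|\lambda_a|}. \tag{5.6}$$

Consider a closed sector of directions on which $\Pi_{x,t}$ vanishes only at the nodes of one vacuum $S$. There $B$ is exponentially small at the other $n$ nodes. By interpolation,

$$B=B_S+O\big(e^{-c(|x|+|t|)}\big). \tag{5.7}$$

All $x$-derivatives of $B$ are bounded. The interpolation inequalities for derivatives on unit intervals therefore extend such an estimate to $B_x$ and $B_{xx}$, with a smaller $c$, and hence to $\sigma$. In particular $\sigma$ has limits as $x\to\pm\infty$, which completes the proof of Theorem 2.

### 5.3 The Neighborhood of a Wave

Consider the region $|x-v_jt|\le\epsilon|t|$. By (5.5) there is $c_0>0$ such that, for small $\epsilon$ and large $|t|$,
$$\delta_a\lambda_a\ge 2c_0|t|\quad(a\text{ frozen}),\qquad |\lambda_a|\le c_0|t|\quad(a\text{ active}).$$
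By (5.6), $p$ is $O(e^{-2c_0|t|})$ at the frozen $z_a$ with $\delta_a=1$, and $\tilde p$ is equally small at those with $\delta_a=-1$. On a soliton chain the same holds at $-z_a$ with $p$ and $\tilde p$ exchanged. Let $p_0$ and $\tilde p_0$ be the monic polynomials with these points as roots.

On every chain except the one carrying the wave, Lemma 2 shows that $p_0,\tilde p_0$ have the same degrees as $p,\tilde p$. So they approximate $p,\tilde p$ to within $O(e^{-2c_0|t|})$.

On the chain carrying the wave one root is missing. For a kink it belongs either to $p$, and we put $\delta=1$, or to $\tilde p$, and we put $\delta=-1$. For a soliton we use $p$ and $\delta=1$, and $\tilde p$ follows by symmetry. If $\delta=1$, division with remainder gives
$$p=(z-\zeta)p_0+O(e^{-2c_0|t|})$$
with $\zeta$ real and bounded. The case $\delta=-1$ is the same with $\tilde p$.

At each end of $\mathcal J$, one of $|p|,|\tilde p|$ is bounded away from zero. By (4.2) both are then at least $ce^{-c_0|t|}$, which is much larger than the error. At these ends $p\tilde p/Z'$ is positive, again by (4.2). After cancelling $p_0\tilde p_0$ from $p\tilde p$ and $Z$, these two signs say that $\zeta\in\mathcal J$.

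Take $F=F_{q_j}$, which is singular only at the active nodes. Its logarithmic terms contribute to $\Phi_{q_j}$ through $\log|p/\tilde p|$ at those nodes, where the relative error is $O(e^{-c_0|t|})$. Its analytic part, summed over the roots, is a Lipschitz function of the coefficients of $p$ and $\tilde p$. Thus
$$\Phi_{q_j}=\delta F(\zeta)+\sum_{a\ \mathrm{frozen}}\delta_aF(z_a)+O(e^{-c_0|t|}).$$
On the other hand $[q_j\Theta/P]_{-1}=[\Theta/\Pi_j]_{-1}=x-v_jt$. So (4.6) gives
$$\delta F(\zeta)=-(x-v_jt-x_j)+O(e^{-c_0|t|}),$$
with $x_j$ as in (5.4). The inverse of $F$ on $\mathcal J$ is Lipschitz. Therefore

$$B=q_j(E)\,\big(E-\mu(x-v_jt-x_j)\big)+O(e^{-c_0|t|}). \tag{5.8}$$

On the edges of the region both (5.7) and (5.8) hold. This identifies the limits of the wave with $S_{j-1}$ and $S_j$, so $\delta$ is the sign chosen in Section 5.1. By (5.7) and the exponential convergence of the profile, (5.8) extends, with a smaller exponent, over the whole set in Theorem 3 and a unit distance beyond it.

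The estimate passes to $\sigma$ as in Section 5.2. The constant factor $q_j$ cancels in the formula for $\sigma$, leaving $\sigma_j$. This proves Theorem 3. ∎

## 6. Interactions of Kinks and Solitons

### 6.1 Fusion and Fission

Call a kink wave a *kink* if $u_1$ increases with $x$, and an *anti-kink* otherwise. The list (5.1) is read from left to right in $x$ when $t<0$, and from right to left when $t>0$. Counting its steps gives the waves produced by a kink chain with $r$ gaps.

| | $t\to-\infty$ | $t\to+\infty$ |
|---|---|---|
| $k=0$ | $r$ anti-kinks | one anti-kink |
| $0<k<r$ | $r-k+1$ kinks and $r-k$ anti-kinks | $k$ kinks and $k+1$ anti-kinks |
| $k=r$ | one kink | $r$ kinks |

The table does not depend on $N$, on $R$ or on the other chains. Its three rows for $r=2$ are the fusion, change of form and fission described by Alber, Luther and Miller (2000).

For the cKdV systems with $R=1$ and $N=2l$, let $C$ be the square of a polynomial with $n+l$ distinct real roots. There are $n+l-1$ admissible gaps. The $l-1$ empty ones divide the occupied gaps into runs of lengths $r_1,\dots,r_l\ge0$. The number of configurations is
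$$\sum_{r_1+\dots+r_l=n}\ \prod_i(r_i+1)=\binom{n+N-1}{n}.$$
The bounded solutions on this curve therefore form exactly $\binom{n+N-1}{n}$ families, each parametrized by $\mathbb R^n$.

### 6.2 Change of Form and Phase Shifts

Suppose that there is one kink chain and that $r=2k$. The incoming and outgoing lists coincide. All $r+1$ waves of this chain keep their velocities, every kink becomes an anti-kink, and every anti-kink becomes a kink.

Whenever the same $\Pi_j$ occurs for both signs of $t$, formula (5.4) gives the phase shift
$$\Delta_j=-2\sum_{a\ \mathrm{frozen}}\operatorname{sgn}\big(\eta_a\Pi_j(a)\big)F_{q_j}(z_a).$$
If there are no kink chains, every soliton re-emerges and $\Delta_j$ is a sum of two-body terms. For $N=2$, $R=1$ these terms are the logarithms found by Matveev and Yavor (1979).

### 6.3 Change of Velocity

When $N\ge3$, a soliton chain can coexist with a kink chain. Suppose that there is one kink chain, and let $\beta$ be a node of a soliton chain to its left. By (5.2), the corresponding soliton enters with velocity $\gamma-\beta-a_k$ and leaves with velocity $\gamma-\beta-a_{r-k}$. These differ unless $r=2k$. When $N\ge4$ there can be several kink chains, and they shift one another's velocities in the same way. Neither effect can occur for $N=2$.

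## 7. The Coupled Dym Equations

Take $N=2$, $R=E$ and $C=\prod_{j=0}^n(E-a_j)^2$, where $a_0<\dots<a_n$ are nonzero. There are $n$ admissible gaps only if $a_0>0$. By Theorem 1, there is no bounded smooth solution when $a_0<0$.

If $a_0>0$, there are exactly $n+1$ families of bounded solutions, labelled by $k=0,\dots,n$. Here $h=E^{-1/2}$ and $\gamma=0$. At generic points (4.6) takes the elementary form
$$\prod_{i=1}^n\left|\frac{\sqrt{\mu_i}-\sqrt{a_j}}{\sqrt{\mu_i}+\sqrt{a_j}}\right|^{\delta_i}=\exp\left(-\frac{2\,(a_jx+a_j^2t+\theta_j+y)}{\sqrt{a_j}}\right),\qquad j=0,\dots,n.$$
The $\theta_j$ are constants, and $y(x,t)$ is an additional unknown. It plays the role of the auxiliary variable used by Alber and Fedorov (2000) and by Alber, Luther and Miller (2000).

The vacua are $(u_1,u_2)=(-2a_j,a_j^2)$, and the kink joining $a_i$ to $a_j$ has velocity $-(a_i+a_j)$. The interactions are those of Section 6.1 with $r=n$. For $n=2$ this proves the fission and change of form that had been observed numerically.

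## Appendix A. Proof of Lemma 1

Put $\rho_j=e^{\lambda_j}/|Z'(z_j)|$. Then (4.2) reads $\tilde p(z_j)/Z'(z_j)=\rho_jp(z_j)$, or equivalently
$$\frac{\tilde p(z)}{Z(z)}=\sum_j\frac{\rho_jp(z_j)}{z-z_j}.$$

**(a)** Expand this identity at infinity. The polynomial $\tilde p$ is monic of degree $\ell-k$ exactly when $p$ is the $k$-th monic orthogonal polynomial for the weights $\rho_j$ and
$$H:=\sum_j\rho_jp(z_j)^2=1 .$$
Adding $c$ to every $\lambda_j$ leaves the orthogonal polynomial unchanged and multiplies $H$ by $e^c$. So $M$ is an analytic graph over $\mathbb R^{\ell+1}/\mathbb R(1,\dots,1)$.

**(b)** We have
$$\frac{p\tilde p}{Z}=\sum_j\frac{\rho_jp(z_j)^2}{z-z_j},$$
with nonnegative residues of sum one. If all the residues are positive, this function is decreasing and has one zero in each open interval. The general case follows by perturbing the residues.

Conversely, if the roots lie in the open intervals, then $\tilde p(z_j)/p(z_j)$ has the sign $(-1)^{\ell-j}$. This defines $\lambda$.

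For the bound, let $\zeta$ be one root. Every other root is at least as far from $\zeta$ as the nearer end of its own interval. These ends are $z_1,\dots,z_{\ell-1}$, so $|Z/(p\tilde p)'|\le|\zeta-z_0|\,|\zeta-z_\ell|$ at $\zeta$.

**(c)** The number $H=1$ is the minimum of $\sum\rho_jg(z_j)^2$ over monic $g$ of degree $k$. Let $\rho_*$ be the $(k+1)$-th largest weight. Choosing $g$ to vanish at the $k$ points of largest weight gives $1\le K\rho_*$. A monic polynomial of degree $k$ has divided difference $1$ on any $k+1$ points, so it is bounded away from zero at one of them. This gives $1\ge c\rho_*$.

**(d)** Write $\hat TZ=\varphi\,p\tilde p+D$ with $\deg D<\ell$. By orthogonality the variation of $p$ does not contribute to $\dot H$. Hence
$$\dot H=\sum_j\varphi(z_j)\frac{p\tilde p(z_j)}{Z'(z_j)}=-\sum_j\frac{D(z_j)}{Z'(z_j)}=0,$$
and the field is tangent to $M$.

Differentiating (4.2) gives $\tilde p\dot p-p\dot{\tilde p}=-\varphi\,p\tilde p=D$ at every $z_j$. Both outer expressions have degree less than $\ell$, so
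$$\tilde p\dot p-p\dot{\tilde p}=D$$
identically. At a root $\zeta$ of $p\tilde p$ we have $D(\zeta)=T(\zeta)Z(\zeta)$, and the formula for $\dot\zeta$ follows.

If $p(z_j)=0$, then $\tilde p(z_j)=0$ too, and $D'(z_j)=T(z_j)Z'(z_j)\neq0$. If $\dot p(z_j)$ were zero, then $\dot{\tilde p}(z_j)$ would vanish by (4.2). The identity above would then give $D'(z_j)=0$, a contradiction.

**(e)** Let $\lambda$ be antisymmetric. Choose $c$ so that $\lambda+c(1,\dots,1)\in M$, with polynomials $p,\tilde p$. Replacing $j$ by $\ell-j$ in (4.2) shows that the pair
$$\big((-1)^k\tilde p(-z),\ (-1)^kp(-z)\big)$$
solves (4.2) for $\lambda-c(1,\dots,1)$. By the proof of (a), $c=0$ and the two pairs coincide. If $T$ is even, then $\hat T$ and $p\tilde p$ are even while $Z$ is odd. So $\varphi$ is odd, and the field preserves antisymmetry. ∎
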